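\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{teo1}{Theorem 1}
\newtheorem*{teo2}{Theorem 2}
\newtheorem{lem}{Lemma}[section]
\newtheorem{teo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[lem]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[Tensor powers and uniform normality]{Tensor powers and uniform normality\\ of simple linear group compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply laced simple group of rank $r$. We prove that, for every dominant weight $\lambda$ and every $n\geqslant 2r$, the tensor power $V(\lambda)^{\otimes n}$ contains $V(\mu)$ for all dominant $\mu\leqslant n\lambda$. The threshold is optimal up to a factor two. For an arbitrary semisimple group, we prove that the compactifications defined by irreducible representations, and all normal simple linear compactifications, are $n$-normal for $n$ beyond a bound depending only on the group. In the normal case this bounds the degrees of their equations independently of the representation.
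\end{abstract}

\maketitle

\section*{Introduction.}

Let $G$ be a simply connected semisimple group over an algebraically closed field $\Bbbk$ of characteristic zero. Write $V(\lambda)$ for the simple module of highest weight $\lambda$, and write $\mu\leqslant\lambda$ when $\lambda-\mu$ is a sum of simple roots. A finite set $\Pi$ of dominant weights defines a module $V_\Pi=\bigoplus_{\mu\in\Pi}V(\mu)$ and a projective variety
\[
 X_\Pi=\overline{(G\times G)[\Id]}\subset\mathbb P(\End V_\Pi).
\]
Both $\Pi$ and $X_\Pi$ are called \emph{simple} when $X_\Pi$ has only one closed orbit. The basic example is $X_\lambda=X_{\{\lambda\}}$. In degree $n$, the homogeneous coordinate ring of $X_\Pi$ consists of the matrix coefficients of $V_\Pi^{\otimes n}$. To describe it one must therefore know which simple modules occur in a tensor power.

The normality of these varieties was studied by Timashev \cite{Ti}, Kannan \cite{Ka} and De~Concini \cite{DC}. For simple $\Pi$ it was characterized by Bravi, Gandini, Maffei and Ruzzi \cite{BGMR} in the adjoint case, and by Gandini and Ruzzi \cite{GR} in general. As statements on tensor powers, these criteria are asymptotic. For example, if $G$ is simply laced then $X_\lambda$ is normal \cite{BGMR}. This says that for each dominant $\mu\leqslant n\lambda$ there is some $k$ with $V(\mu+k\lambda)\subset V(\lambda)^{\otimes(n+k)}$. We show that one can take $k=0$ as soon as $n$ is twice the rank, whatever $\lambda$ is.

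\begin{teo1}[see Theorem \ref{teo:powers} and Proposition \ref{prop:sharp}]
Let $G$ be simple and simply laced, of rank $r$. If $\lambda,\mu$ are dominant weights and $n\geqslant 2r$, then
\[
 V(\mu)\subset V(\lambda)^{\otimes n}\qquad\text{if and only if}\qquad \mu\leqslant n\lambda .
\]
For $1\leqslant n<r$ the equivalence fails for some $\lambda$ and $\mu$.
\end{teo1}

For instance, every dominant weight of the sixteenth tensor power of a simple $\mathsf E_8$-module is the highest weight of a constituent. Kostant's conjecture on $V(\rho)\otimes V(\rho)$ (see \cite{CKM}) is an assertion of the same kind for one particular weight and $n=2$.

The closest earlier results concern saturation. Kapovich and Millson \cite{KM} conjectured that, in simply laced type, an inclusion $V(N\nu)\subset V(N\lambda)\otimes V(N\mu)$ with $\lambda+\mu-\nu$ in the root lattice implies $V(\nu)\subset V(\lambda)\otimes V(\mu)$. In type $\mathsf A$ this is the theorem of Knutson and Tao \cite{KT}. It extends there to any number of factors \cite{Fu}, and the type $\mathsf A$ case of Theorem 1 follows from it (Remark \ref{oss:A}). In type $\mathsf D$ the conjecture for two tensor factors is proved in the recent preprint \cite{OAI}. As far as we know it is open in type $\mathsf E$, and we do not prove it here. Theorem 1 does give saturation, in all simply laced types and with no regularity assumption, for products in which every factor but one is repeated at least $2r$ times (Corollary \ref{cor:saturation}). No saturation theorem is used in the proof.

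When there are two root lengths $X_\lambda$ need not be normal, and then the equivalence in Theorem 1 fails for all large $n$. Uniformity in $\lambda$ nevertheless survives. Recall that $X\subset\mathbb P^N$ is \emph{$n$-normal} if every section of $\cO_X(n)$ is the restriction of a form of degree $n$.

\begin{teo2}[see Theorem \ref{teo:uniform} and Corollary \ref{cor:equations}]
For every semisimple $G$ there is an integer $n_0(G)$ with the following properties.
\begin{itemize}
\item[i)] Every $X_\lambda$, and every normal simple $X_\Pi$, is $n$-normal for all $n\geqslant n_0(G)$.
\item[ii)] The ideal of a normal simple $X_\Pi$ is generated in degrees at most $\max\{n_0(G),\dim G\}+1$.
\end{itemize}
If $G$ is simple and simply laced of rank $r$, then every $X_\lambda$ is $n$-normal for $n\geqslant2r$, and its ideal is generated in degrees at most $\dim G+1$.
\end{teo2}

No bound as in i) exists for normal toric varieties of fixed dimension, already in dimension three \cite{BDGM}.

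The proofs start from a theorem of Dobbins \cite{Do}: a point of an $r$-dimensional polytope is the barycenter of $r$ points on its edges. The lattice points on the edges of the weight polytope of $V(2\lambda)$ come from constituents of $V(\lambda)^{\otimes2}$, and such points can be added by the PRV theorem. The difficulty is that the points given by Dobbins need not be lattice points. We round them so that the error is a root, and absorb this root between two of them. A counting argument shows that one of at most six roundings allows this. In type $\mathsf D$, the pairing of cycles of a signed graph that we use is the one appearing in \cite{OAI}.

Section 1 collects the known results that we need. Section 2 treats the rounding problem, which involves only root systems. Theorem 1 is proved in Section 3 and Theorem 2 in Section 4.

\section{Preliminaries.}

Let $\Phi$ be the root system of $G$, with basis $\Delta$, Weyl group $W$, root lattice $Q$ and weight lattice $\Lambda$. For dominant $\lambda$, put $\Supp(\lambda)=\{\alpha\in\Delta:\langle\lambda,\alpha^\vee\rangle\neq0\}$, and let $\cP(\lambda)\subset\Lambda\otimes\mathbb R$ be the convex hull of $W\lambda$. The set of weights of $V(\lambda)$ is $\cP(\lambda)\cap(\lambda+Q)$. Every edge of $\cP(\lambda)$ is $W$-conjugate to a segment $[\lambda,s_\alpha\lambda]$ with $\alpha\in\Supp(\lambda)$.

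A set $\Pi$ is simple exactly when it has an element $\lambda$ with $\Pi\subset\cP(\lambda)$, called its \emph{maximal element} \cite[\S8]{Ti}. In this case we define
\begin{gather*}
 A_n(\Pi)=\{\mu : V(\mu)\subset V_\Pi^{\otimes n}\},\qquad
 \Sigma_n(\Pi)=W A_n(\Pi),\\
 \Omega(\Pi)=\{\mu-n\lambda : n\in\N,\ \mu\in A_n(\Pi)\}.
\end{gather*}
We have $\Sigma_n(\Pi)\subset n\cP(\lambda)$. The set $\Omega(\Pi)$ is the semigroup considered in \cite{Ga,GR}. If $\Pi=\{\lambda\}$ we write $A_n(\lambda)$, $\Sigma_n(\lambda)$ and $\Omega(\lambda)$. For any $x\in\Lambda$, let $V(x)$ denote the simple module having $x$ as an extremal weight.

\begin{teo}[PRV theorem \cite{Ku1,Ma}]\label{teo:PRV}
For all $x,y\in\Lambda$ we have $V(x+y)\subset V(x)\otimes V(y)$. Consequently $\Sigma_k(\Pi)+\Sigma_l(\Pi)\subset\Sigma_{k+l}(\Pi)$.
\end{teo}

\begin{teo}[Dobbins \cite{Do}]\label{teo:Dobbins}
Every point of a convex polytope of dimension at most $m$ is the barycenter of $m$ points of its $1$-skeleton.
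\end{teo}

Dobbins states this for dimension exactly $m$. The case of smaller dimension follows by taking the product with a cube.

\begin{lem}\label{lem:edges}
Let $\lambda$ be dominant, let $m\geqslant1$ be at least the rank of $G$, and let $y\in 2m\cP(\lambda)$. Then
\[
 y=\sum_{j=1}^k(z_j-c_j\beta_j)+\sum_{j=k+1}^m z_j ,
\]
where $\beta_1,\dots,\beta_k$ are linearly independent roots, $0<c_j<1$, and all the weights $z_j$ and $z_j-\beta_j$ belong to $\Sigma_2(\lambda)$.
\end{lem}

\begin{proof}
Let $\alpha\in\Supp(\lambda)$ and $a=\langle\lambda,\alpha^\vee\rangle$. The Clebsch--Gordan rule for the Levi subgroup attached to $\alpha$ gives $2\lambda-t\alpha\in A_2(\lambda)$ for $t=0,\dots,a$. Applying $s_\alpha$, we get $2\lambda-t\alpha\in\Sigma_2(\lambda)$ for $t=0,\dots,2a$. Thus each edge of $2\cP(\lambda)$ is a union of segments $[z,z-\beta]$, with $\beta$ a root and both ends in $\Sigma_2(\lambda)$.

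Theorem \ref{teo:Dobbins} now gives an expression as in the statement, except for the independence. Take one with $k$ minimal. If the $\beta_j$ were dependent, we could move $(c_1,\dots,c_k)$ along a linear relation until some $c_j$ reached $0$ or $1$, and this would decrease $k$.
\end{proof}

\begin{lem}\label{lem:nnormal}
Let $\Pi$ be simple with maximal element $\lambda$. Suppose that every dominant $\mu$ with $\mu-n\lambda\in\Omega(\Pi)$ belongs to $A_n(\Pi)$. Then $X_\Pi$ is $n$-normal.
\end{lem}

\begin{proof}
Pulling back to $G$ embeds $H^0(X_\Pi,\cO(n))$ in the multiplicity free module $\Bbbk[G]=\bigoplus_\mu\End(V(\mu))^*$. The forms of degree $n$ give the summands with $\mu\in A_n(\Pi)$. Let $\phi_\mu$ be the highest weight vector of the summand of index $\mu$, normalized so that $\phi_\mu\phi_\nu=\phi_{\mu+\nu}$. Suppose that $\phi_\mu$ is a section of $\cO(n)$. For large $k$ the section $\phi_\mu\phi_\lambda^k$ is the restriction of a form, so $\mu+k\lambda\in A_{n+k}(\Pi)$. Hence $\mu-n\lambda\in\Omega(\Pi)$, and $\mu\in A_n(\Pi)$ by assumption.
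\end{proof}

\section{Roots in a parallelepiped.}

In this section root systems are simply laced, and the invariant form $(\cdot,\cdot)$ is normalized so that roots have squared length $2$. The root lattice is then even, and its vectors of squared length $2$ are the roots. For an irreducible system, the shortest vectors in a nonzero class of weights modulo the root lattice form a single Weyl group orbit. We call these vectors \emph{minuscule}.

Fix linearly independent roots $\beta_1,\dots,\beta_k$ and numbers $0<c_j<1$, and put $c=\sum_j c_j\beta_j$.

\begin{dfn}
Let $J\subset\{1,\dots,k\}$ be nonempty. A \emph{$J$-corner} is a vector $\sum_{j\in J}\theta_j\beta_j$ with $\theta_j\in\{c_j,c_j-1\}$ for all $j\in J$. If $J=\{1,\dots,k\}$ we just say \emph{corner}. A family of $J$-corners
\[
 \gamma_a=\sum_{j\in J}\theta_{aj}\beta_j\qquad(a=1,\dots,m)
\]
is \emph{balanced} if $\gamma_1+\dots+\gamma_m=0$. The \emph{load} of an index $j\in J$ is then $w_j=\sum_a\theta_{aj}(\beta_j,\gamma_a)$.
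\end{dfn}

The corners are the vectors of $c+\sum_j\Z\beta_j$ whose coefficients all have absolute value less than $1$. For a balanced family we have
\begin{equation}\label{eq:load}
 \sum_{j\in J}w_j=\sum_a|\gamma_a|^2,\qquad
 w_j=\Big(\beta_j,\sum_{a:\ \theta_{aj}>0}\gamma_a\Big)=-\Big(\beta_j,\sum_{a:\ \theta_{aj}<0}\gamma_a\Big).
\end{equation}
In types $\mathsf A$ and $\mathsf D$ we regard a root $\pm e_p\pm e_q$ as an edge joining $p$ and $q$, so that the $\beta_j$ form a graph, possibly with double edges.

\begin{lem}\label{lem:components}
Suppose that $\beta_1,\dots,\beta_k$ form a basis of the root lattice of an irreducible system $\Psi$, and that $c$ is a weight of $\Psi$. In each of the following cases there is a balanced family of $m$ minuscule corners:
\begin{itemize}
\item[i)] $\Psi$ has type $\mathsf A$ and $mc\in\Z\Psi$;
\item[ii)] $\Psi$ has type $\mathsf D_5$, $c$ lies in a half-spin class, and $m=4$;
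\item[iii)] $\Psi$ has type $\mathsf E_6$ and $m=3$.
\end{itemize}
If $\Psi$ has type $\mathsf A_{pm-1}$ and $c$ lies in the class of $\pm\omega_p$, the family can be chosen with all loads at most $1$.
\end{lem}

\begin{proof}
i) The graph is a tree on $N=k+1$ vertices. Choose a base vertex, and let $S_j$ be the set of vertices separated from it by $\beta_j$. Number the vertices in depth-first order, so that each $S_j$ is an interval. The coefficient of $\beta_j$ in a vector $x$ with coordinate sum zero is $\pm\sum_{i\in S_j}x_i$.

Let $c$ lie in the class of $\omega_p$, with $0<p<N$. Then $q=mp/N$ is an integer smaller than $m$. Write down $1,\dots,N$ in order, repeating each number $q$ times, and deal this list cyclically into $m$ sets $I_1,\dots,I_m$. Each $I_a$ has $p$ distinct elements, and each vertex lies in $q$ of the sets. So the vectors
\[
 \gamma_a=\sum_{i\in I_a}e_i-\frac pN\sum_{i=1}^Ne_i
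\]
are minuscule, lie in the class of $c$, and have sum zero. Since $S_j$ is an interval, $|I_a\cap S_j|$ differs from $q|S_j|/m=p|S_j|/N$ by less than $1$. Hence the $\gamma_a$ are corners.

For the last assertion of the lemma, we may assume that the class is that of $\omega_p$, by changing the sign of all coordinates if necessary. Then $q=1$ and the $I_a$ are disjoint. By \eqref{eq:load}, $w_j$ is the product of a root $e_i-e_{i'}$ with a vector whose entries are $0$ or $1$, so $w_j\leqslant1$.

ii) The graph is connected and has five vertices and five edges, so it has exactly one cycle. After changing the signs of some coordinates, one edge of the cycle has the form $\pm(e_i+e_{i'})$, and all the other edges have the form $e_i-e_{i'}$. Traverse the rest of the cycle from one end of the exceptional edge to the other. Number the vertices so that the trees hanging from the successive vertices of the cycle form successive intervals.

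Consider a weight $\frac12(\varepsilon_1,\dots,\varepsilon_5)$ in the class of $c$, with $\varepsilon_i=\pm1$. Its coefficient on an edge of the cycle, respectively on an edge outside the cycle, has the form
\[
 \pm\frac14\Big(\sum_{i\leqslant t}\varepsilon_i-\sum_{i>t}\varepsilon_i\Big),
 \qquad\text{respectively}\qquad \pm\frac12\sum_{i\in S}\varepsilon_i ,
\]
where $S$ is the set of vertices which that edge separates from the cycle. As no coefficient is an integer, $|S|$ is $1$ or $3$. If $|S|=3$, then $S$ is the complement of the cycle. Let $T$ be this set if it occurs, and any set of three vertices otherwise.

There are four minuscule weights in the class of $c$ whose signs on $T$, read in increasing order, are $\pm(1,-1,1)$. Their sum is zero. Their signs change at least twice, so their coefficients on the cycle have absolute value at most $3/4$. Their other coefficients are $\pm1/2$. Thus they are corners.

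iii) Replacing some $\beta_j$ by $-\beta_j$, we may assume that the class of $c$ is that of $-\frac13\sum_j\beta_j$. A colouring $f:\{1,\dots,6\}\to\{1,2,3\}$ gives a balanced family of corners
\[
 \gamma_a=\sum_{f(j)=a}\beta_j-\frac13\sum_{j=1}^6\beta_j\qquad(a=1,2,3).
\]
The squared lengths in this class lie in $\frac43+2\N$, and the minuscule weights are those of squared length $\frac43$. Therefore
\[
 F(f)=\sum_a|\gamma_a|^2=8+2\sum_{i<j}(\beta_i,\beta_j)\Big(\delta_{f(i),f(j)}-\frac13\Big)
\]
belongs to $4+2\N$, and it is enough to find $f$ with $F(f)<6$.

The Gram matrix of the $\beta_j$ has determinant $3$. Modulo $2$ it is alternating, with nonzero Pfaffian. So the six indices can be split into three pairs $\{i,i'\}$ with $(\beta_i,\beta_{i'})=\pm1$. Colour the three pairs independently at random. If the product is $1$, choose uniformly among the colourings of the pair by two different colours. If it is $-1$, choose uniformly among those by a single colour. The term of $F$ belonging to a pair is then $-\frac23$ or $-\frac43$ respectively, and the terms joining different pairs have mean zero. Thus $F$ has mean at most $6$.

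Suppose that $F$ is never less than $6$. Then the three products are $1$, and $F$ is constant on these colourings. For two pairs $\{i,i'\}$ and $\{j,j'\}$, consider the sum of the four terms joining them. It has mean zero even when the colouring of one of the two pairs is fixed. The three sums obtained in this way are therefore uncorrelated, so each vanishes identically. Let $s$ be the sum of the four products between $\{\beta_i,\beta_{i'}\}$ and $\{\beta_j,\beta_{j'}\}$. Colouring $i,i',j,j'$ by $1,2,1,3$ gives $(\beta_i,\beta_j)=s/3$, and the same holds for the other three products. Hence $s=4s/3$, and all four products vanish. The three pairs are then mutually orthogonal, contrary to the irreducibility of $\Psi$.
\end{proof}

\begin{prop}\label{prop:balanced}
Let $\Phi$ be irreducible and simply laced. Suppose that $k\geqslant1$, that $\beta_1,\dots,\beta_k\in\Phi$, and that $c\in Q$. Then there are a nonempty set $J$ and a balanced family of $J$-corners $\gamma_1,\dots,\gamma_m$ such that all the $\gamma_a$ are roots and more than $m$ indices have positive load.
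\end{prop}

\begin{proof}
Suppose that a balanced family consists of roots. No $\gamma_a$ equals $\pm\beta_j$, so $|(\beta_j,\gamma_a)|\leqslant1$. By \eqref{eq:load} the loads are integers, and
\begin{equation}\label{eq:bounds}
 \sum_{j\in J}w_j=2m,\qquad w_j\leqslant\lfloor m/2\rfloor .
\end{equation}
Thus the condition on the loads is automatic when $m\leqslant3$. In particular, if all the $c_j$ equal $1/2$, it suffices to find one $J$-corner $\gamma$ which is a root and to take the family $\gamma,-\gamma$.

\emph{Types $\mathsf A$ and $\mathsf D$.} The vector $c$ has integral coordinates and no $c_j$ is an integer, so the graph has no vertex of degree one. By linear independence, no component has more edges than vertices. Hence the edges form disjoint cycles. In type $\mathsf A$ this contradicts the independence, so this case does not occur.

In type $\mathsf D$ the roots of each cycle form a square matrix of determinant $\pm2$, so all the $c_j$ equal $1/2$. On a cycle, choose the signs in $\frac12\sum\pm\beta_j$ so that the contributions cancel at every vertex but one, say $p$. By independence the result is nonzero, so it is $\pm e_p$. Since $c$ has even coordinate sum, the number of cycles is even. Two cycles together give a $J$-corner $\pm e_p\pm e_q$, which is a root.

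\emph{Type $\mathsf E$.} Here $k\leqslant8$. Choose a random corner, taking independently $\theta_j=c_j$ with probability $1-c_j$ and $\theta_j=c_j-1$ with probability $c_j$. Each $\theta_j$ has mean zero, so the mean squared length is
\[
 2\sum_jc_j(1-c_j)\leqslant k/2\leqslant4 .
\]
Corners are nonzero vectors of $Q$. Hence one of them is a root, unless $k=8$, all the $c_j$ equal $1/2$, and all corners have squared length $4$.

In this exceptional case the $\beta_j$ are pairwise orthogonal, so they span a sublattice of index $16$ in the lattice $\mathsf E_8$. Each class modulo this sublattice contains a vector $\frac12\sum_{j\in J}\beta_j$, and evenness forces $4$ to divide $|J|$. So $|J|=4$ occurs, and it gives a $J$-corner which is a root.

We may now assume that some corner is a root, and that the order $m$ of $c$ modulo $\sum_j\Z\beta_j$ is at least $3$. We take $J=\{1,\dots,k\}$. Let $\Psi=\Phi\cap\sum_j\Z\beta_j$. The root lattice of each irreducible component of $\Psi$ has a basis formed by some of the $\beta_j$. The projection of $c$ to the component is a weight outside this lattice. The shortest vectors of $c+\Z\Psi$ are obtained by adding one minuscule weight of the appropriate class from each component. Since $c+\Z\Psi$ lies in $Q\smallsetminus\{0\}$ and contains a root, all these shortest vectors are roots.

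Let $\gamma$ be the one which is antidominant for a fixed basis of $\Psi$. This basis together with $\gamma$ is a connected, linearly dependent set of roots with pairwise nonpositive products. It therefore forms an extended Dynkin diagram, and the mark of $\gamma$ is $m$. The nodes of mark at least $3$ give the following list, which is part of the classification of Borel and de Siebenthal:
\[
\begin{array}{c|l}
 m&\Psi\\ \hline
 3&3\mathsf A_2,\quad \mathsf A_2+\mathsf A_5,\quad \mathsf A_8,\quad \mathsf A_2+\mathsf E_6\\
 4&2\mathsf A_3+\mathsf A_1,\quad \mathsf A_3+\mathsf D_5,\quad \mathsf A_7+\mathsf A_1\\
 5&2\mathsf A_4\\
 6&\mathsf A_5+\mathsf A_2+\mathsf A_1
\end{array}
\]
In the case $\mathsf A_3+\mathsf D_5$, the node $\gamma$ is joined to a half-spin node of $\mathsf D_5$. So Lemma \ref{lem:components} applies to every component. Adding the resulting families term by term gives a balanced family of $m$ roots.

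It remains to count the positive loads when $m\geqslant4$. Suppose that $\gamma$ is joined to the $p$-th node, from either end, of a component $\mathsf A_{pm-1}$. The loads in this component are at most $1$, and their sum is $m|\omega_p|^2=p(m-1)$. For $\mathsf A_7+\mathsf A_1$ this applies with $p=2$ and gives at least $6>4$ positive loads. In the other cases it applies to some component with $p=1$, which gives at least $m-1$ positive loads. The loads outside this component have sum $m+1$, and each is at most $m/2$ by \eqref{eq:bounds}. So at least three of them are positive, for a total of at least $m+2$.
\end{proof}

\section{Tensor powers.}

In this section $G$ is simple and simply laced, of rank $r$. The following lemma lets us absorb a root. When $x$, $y$ and $x+y-\gamma$ are dominant, it is a case of Kumar's theorem on root components \cite{Ku2}. Other cases are in \cite{MPR}.

\begin{lem}\label{lem:root}
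Let $x,y\in\Lambda$, and let $\gamma$ be a root with $(x,\gamma)>0$ and $(y,\gamma)>0$. Then
\[
 V(x+y-\gamma)\subset V(x)\otimes V(y).
\]
\end{lem}

\begin{proof}
We may assume that $\Bbbk=\mathbb C$. Let $\mathfrak g$ be the Lie algebra of $G$ and $\mathfrak t$ its Cartan subalgebra. We use the lattice construction of the level one modules \cite{FK} and their intertwining operators \cite[Ch.~12]{DL}. Put
\[
 \mathbb V=\bigoplus_{z\in\Lambda}S\otimes e^z,\qquad S=\mathrm{Sym}(t^{-1}\mathfrak t[t^{-1}]).
\]
If $S_d$ is the part of degree $d$, then $S_d\otimes e^z$ has weight $z$ and energy $d+|z|^2/2$. We need the following standard facts.
\begin{itemize}
\item[a)] The algebra $\mathfrak g$ acts on $\mathbb V$ and preserves the energy spaces, which are finite dimensional. A root vector $E_\alpha$ acts as the residue of the vertex operator $Y(e^\alpha,t)$.
\item[b)] For $u,v\in\mathbb V$ of given classes modulo $Q$, each coefficient of the series $Y(u,s)v$ is a $\mathfrak g$-equivariant function of $u\otimes v$. If $u$ and $v$ have energies $d$ and $d'$, the coefficient of $s^l$ has energy $d+d'+l$.
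\item[c)] The component of $Y(e^x,s)Y(e^{-\gamma},t)e^y$ along $1\otimes e^{x+y-\gamma}$ is a nonzero constant times
\[
 s^{(x,y)}(s-t)^{-(x,\gamma)}\,t^{-(y,\gamma)},
\]
where the power of $s-t$ is expanded in nonnegative powers of $t$.
\end{itemize}

If $(z,\alpha)\geqslant0$ then $|z+\alpha|>|z|$, so $E_\alpha e^z=0$ by a). Thus $e^z$ generates a copy of $V(z)$.

Put $a=(x,\gamma)$, $b=(y,\gamma)$ and $l=(x,y)-a-b+1$. By b), taking the coefficient of $s^l$ defines a $\mathfrak g$-map from $V(x)\otimes V(y)$ to the part of $\mathbb V$ of energy $|x+y-\gamma|^2/2$. In that part, the space of weight $x+y-\gamma$ is the line spanned by $e^{x+y-\gamma}$. Taking the residue in $t$ in c), we see that the image of $e^x\otimes E_{-\gamma}e^y$ is a nonzero constant times
\[
 \binom{a+b-2}{b-1}e^{x+y-\gamma}.
\]
This is nonzero because $a,b\geqslant1$. So the image of the map contains $V(x+y-\gamma)$.
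\end{proof}

\begin{teo}\label{teo:powers}
If $\lambda$ is dominant and $n\geqslant2r$, then $\Sigma_n(\lambda)=n\cP(\lambda)\cap(n\lambda+Q)$. Equivalently, for dominant $\mu$ we have $V(\mu)\subset V(\lambda)^{\otimes n}$ if and only if $\mu\leqslant n\lambda$.
\end{teo}

\begin{proof}
Write $\Sigma_n=\Sigma_n(\lambda)$. One inclusion is clear. For the other, let $\mu\in n\cP(\lambda)\cap(n\lambda+Q)$.

By Carath\'eodory's theorem, $\mu$ is a nonnegative combination of at most $r+1$ points of $W\lambda$, with coefficients of sum $n$. If $n>2r$, one coefficient is at least $1$. Hence $\mu-v\in(n-1)\cP(\lambda)$ for some $v\in W\lambda=\Sigma_1$. By Theorem \ref{teo:PRV} and induction on $n$, we may assume that $n=2r$.

Apply Lemma \ref{lem:edges} to $\mu$ with $m=r$, and put $x_j=z_j-c_j\beta_j$ for $j\leqslant k$. Since $\Sigma_2\subset2\lambda+Q$, we have $\sum_jc_j\beta_j\in Q$. By Theorem \ref{teo:PRV} it is enough to show that this congruence implies
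\[
 x_1+\dots+x_k\in\Sigma_{2k}.
\]
We argue by induction on $k$, the case $k=0$ being trivial.

Take $J$ and $\gamma_1,\dots,\gamma_m$ as in Proposition \ref{prop:balanced}. For $j\in J$ put $x_{aj}=x_j+\theta_{aj}\beta_j$. This is either $z_j$ or $z_j-\beta_j$, so it belongs to $\Sigma_2$. For every $a$ we have
\begin{equation}\label{eq:sum}
 \sum_{j\in J}x_j=\sum_{j\in J}x_{aj}-\gamma_a .
\end{equation}
Since the family is balanced, for every $j\in J$ we also have
\[
 \sum_{a=1}^m(x_{aj},\gamma_a)=\Big(x_j,\sum_a\gamma_a\Big)+w_j=w_j .
\]
So each index $j$ of positive load admits some $a$ with $(x_{aj},\gamma_a)>0$. There are more than $m$ such indices. Therefore two of them, say $i\neq j$, admit the same $a$.

Lemma \ref{lem:root} gives $x_{ai}+x_{aj}-\gamma_a\in\Sigma_4$. By \eqref{eq:sum} and Theorem \ref{teo:PRV} it follows that $\sum_{j\in J}x_j\in\Sigma_{2|J|}$. Finally, $\sum_{j\in J}c_j\beta_j$ is congruent to the root $\gamma_a$ modulo $Q$. Hence $\sum_{j\notin J}c_j\beta_j\in Q$, and the induction hypothesis applies to the indices outside $J$. One more application of Theorem \ref{teo:PRV} completes the proof.
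\end{proof}

The theorem extends factor by factor to semisimple simply laced groups, with $r$ the largest rank of a simple factor.

\begin{cor}\label{cor:saturation}
Let $\mu,\nu,\lambda_1,\dots,\lambda_s$ be dominant weights and let $n_1,\dots,n_s\geqslant2r$. Put $\lambda=\sum_in_i\lambda_i$. Then
\[
 V(\nu)\subset V(\mu)\otimes V(\lambda_1)^{\otimes n_1}\otimes\dots\otimes V(\lambda_s)^{\otimes n_s}
\]
if and only if $\nu-\mu\in\cP(\lambda)\cap(\lambda+Q)$. In particular, if $\lambda+\mu-\nu\in Q$ and the inclusion holds after all the weights are multiplied by some $N>0$, then it holds for the weights themselves.
\end{cor}

\begin{proof}
The module $\bigotimes_iV(\lambda_i)^{\otimes n_i}$ has $\cP(\lambda)\cap(\lambda+Q)$ as its set of weights, so the condition is necessary. If it holds, then $\nu-\mu=\sum_iy_i$, where $y_i$ is a weight of $V(\lambda_i)^{\otimes n_i}$. Theorem \ref{teo:powers} gives $V(y_i)\subset V(\lambda_i)^{\otimes n_i}$, and Theorem \ref{teo:PRV} gives the inclusion. The last assertion follows because the condition $\nu-\mu\in\cP(\lambda)$ is unchanged by dilation.
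\end{proof}

\begin{prop}\label{prop:sharp}
The conclusion of Theorem \ref{teo:powers} fails for some $\lambda$ whenever $1\leqslant n<r$. In type $\mathsf A_r$ it also fails for $n=r$.
\end{prop}

\begin{proof}
Choose $I\subset\Delta$ of type $\mathsf A_k$, with $k=r$ in type $\mathsf A$ and $k=r-1$ otherwise. Let $\alpha$ be an end node of $I$ and put $\lambda=(k+1)\omega_\alpha$. There is $\beta\in\N[I]$ such that $\lambda-\beta$ is orthogonal to $I$. The weight $\mu=n(\lambda-\beta)$ is dominant, and $\mu\leqslant n\lambda$. A highest weight vector of weight $\mu$ in $V(\lambda)^{\otimes n}$ would be an $\mathrm{SL}(k+1)$-invariant of $(\mathrm{Sym}^{k+1}\Bbbk^{k+1})^{\otimes n}$. By the Pieri rule such an invariant exists only if $n\geqslant k+1$.
\end{proof}

\begin{oss}\label{oss:A}
Let $h$ be the Coxeter number, let $n\geqslant h$, and put $g=\exp(2\pi i\rho^\vee/n)$ in a compact form of $G$. The operator $\sum_{j=1}^n\mathrm{Ad}(g^j)$ is $n$ times the projection to the Cartan subalgebra. By Kostant's convexity theorem, every point of $n\cP(\lambda)$ is thus a sum of $n$ elements of the coadjoint orbit of $\lambda$. Consequently every dominant $\mu\leqslant n\lambda$ satisfies $V(N\mu)\subset V(N\lambda)^{\otimes n}$ for some $N>0$. In type $\mathsf A_r$ saturation \cite{KT,Fu} removes $N$, so the exact threshold is $r+1$. For $\mathsf E_7$ and $\mathsf E_8$ the same argument, granting saturation for $n$ factors, would give the thresholds $18$ and $30$. Theorem \ref{teo:powers} gives $14$ and $16$.
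\end{oss}

\section{Normality in large degree.}

Now $G$ is any simply connected semisimple group, of rank $r$. Fix an integer $d>0$ with the following property: whenever $\beta_1,\dots,\beta_k$ are linearly independent roots and $\sum_jc_j\beta_j\in\Lambda$, all the $dc_j$ are integers.

\begin{lem}\label{lem:dilation}
If $m\geqslant r$ and $y\in\Lambda\cap2m\cP(\lambda)$, then $dy\in\Sigma_{2dm}(\lambda)$.
\end{lem}

\begin{proof}
In the expression given by Lemma \ref{lem:edges}, the numbers $dc_j$ are integers. So
\[
 d(z_j-c_j\beta_j)=(d-dc_j)z_j+dc_j(z_j-\beta_j)
\]
is a sum of $d$ elements of $\Sigma_2(\lambda)$. The claim follows from Theorem \ref{teo:PRV}.
\end{proof}

\begin{lem}\label{lem:average}
Every dominant $x\in\cP(\lambda)$ satisfies $x-\lambda\in(1-|W|^{-1})(\cP(\lambda)-\lambda)$.
\end{lem}

\begin{proof}
We allow $\lambda$ to be any real dominant vector. Replacing $x,\lambda$ by $x+\varepsilon\rho,\lambda+\varepsilon\rho$ and letting $\varepsilon\to0$, we may assume that $\lambda$ is regular.

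Write $\lambda-x=\sum_{\alpha\in\Delta}a_\alpha\alpha$. The dominant part of $\cP(\lambda)$ is defined by the inequalities $a_\alpha\geqslant0$ and $\langle x,\alpha^\vee\rangle\geqslant0$. They cannot both be equalities for the same $\alpha$, since this would give $\langle\lambda,\alpha^\vee\rangle\leqslant0$. At a vertex, therefore, exactly one of them is an equality for each $\alpha$. Such a vertex is the average of $W_I\lambda$, where $I$ is the set of simple roots orthogonal to it. In this average $\lambda$ has coefficient at least $|W|^{-1}$. The claim follows by convexity.
\end{proof}

Let $\Pi$ be simple with maximal element $\lambda$. We call the pair $(\Supp(\lambda),\Pi-\lambda)$ the \emph{type} of $\Pi$. By \cite{Ga,GR} the type determines $X_\Pi$ as a $G\times G$-variety. We show that it also controls all the corresponding embeddings at once.

\begin{prop}\label{prop:type}
For each type $(I,E)$ there is an integer $n(I,E)$ such that the following holds for every $\Pi$ of this type, with maximal element $\lambda$. If $n\geqslant n(I,E)$, $\mu$ is dominant and $\mu-n\lambda\in\Omega(\Pi)$, then $\mu\in A_n(\Pi)$. Moreover, $\Omega(\Pi)$ depends only on $(I,E)$.
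\end{prop}

\begin{proof}
Let $\lambda_0$ be the coordinatewise smallest dominant weight with support $I$ such that $\Pi_0=\lambda_0+E$ consists of dominant weights. The tuples of highest weights occurring in an inclusion $V(\nu_0)\subset V(\nu_1)\otimes\dots\otimes V(\nu_k)$ form a semigroup (see \cite[\S1]{GR}). Hence, for every simple $\Pi'$ and every dominant $\nu$,
\begin{equation}\label{eq:translate}
 A_k(\Pi')+k\nu\subset A_k(\Pi'+\nu).
\end{equation}
Choose $N$ so that $N\lambda_0-\lambda$ is dominant. Then \eqref{eq:translate} gives $\Omega(\Pi_0)\subset\Omega(\Pi)\subset\Omega(N\lambda_0+E)$. The last set is contained in $\Omega(\Pi_0)$, because $V(N\lambda_0+e)\subset V(\lambda_0+e)\otimes V(\lambda_0)^{\otimes(N-1)}$ for $e\in E$. So $\Omega(\Pi)=\Omega(\Pi_0)$.

The highest weight vectors in the homogeneous coordinate ring of $X_{\Pi_0}$ span a finitely generated algebra. Hence $\Omega(\Pi_0)$ is a finitely generated semigroup. Choose generators $\xi_1,\dots,\xi_s$, and integers $k_i$ with $k_i\lambda_0+\xi_i\in A_{k_i}(\Pi_0)$. By \eqref{eq:translate} we have $k_i\lambda+\xi_i\in A_{k_i}(\Pi)$.

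Now let $\mu$ be dominant with $\mu-n\lambda\in\Omega(\Pi)$. In particular $\mu\in n\cP(\lambda)$. Write $\mu-n\lambda$ in terms of the generators and divide the coefficients by $d$ with remainder. This gives
\[
 \mu-n\lambda=\xi+d\xi',\qquad \xi=\sum_ib_i\xi_i,\quad 0\leqslant b_i<d,\qquad \xi'\in\Omega(\Pi).
\]
Choose $K$ with $0\leqslant K-\sum_ib_ik_i<2d$ and $n-K=2dm$ for an integer $m$. The pair $(\xi,K)$ lies in a finite set depending only on $(I,E)$. We have $K\lambda+\xi\in A_K(\Pi)$, and
\[
 \mu=(K\lambda+\xi)+d(2m\lambda+\xi').
\]
For $n$ large in terms of $(I,E)$ we have $m\geqslant r$. By Lemma \ref{lem:dilation} and Theorem \ref{teo:PRV}, it then suffices to show that $2m\lambda+\xi'\in2m\cP(\lambda)$.

For a $W$-conjugate $\eta$ of a fundamental coweight, put $g_\eta=\max_{w\in W}\langle w\lambda-\lambda,\eta\rangle$. This is a nonnegative integer. The polytope $\cP(\lambda)-\lambda$ is defined by the inequalities $\langle\,\cdot\,,\eta\rangle\leqslant g_\eta$, so we must prove that
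\[
 \langle d\xi',\eta\rangle\leqslant(n-K)g_\eta\qquad\text{for all }\eta .
\]
If $g_\eta=0$, this holds because $\xi'$ lies in a multiple of $\cP(\lambda)-\lambda$. If $g_\eta\geqslant1$, Lemma \ref{lem:average} gives
\[
 \langle d\xi',\eta\rangle\leqslant(1-|W|^{-1})\,n\,g_\eta+|\langle\xi,\eta\rangle| .
\]
The right-hand side is at most $(n-K)g_\eta$ as soon as $n\geqslant|W|\,(K+|\langle\xi,\eta\rangle|)$. This condition does not involve $\lambda$.
\end{proof}

\begin{teo}\label{teo:uniform}
There is an integer $n_0(G)$ such that every $X_\lambda$, and every normal simple $X_\Pi$, is $n$-normal for all $n\geqslant n_0(G)$. If $G$ is simple and simply laced, every $X_\lambda$ is $n$-normal for all $n\geqslant2r$.
\end{teo}

\begin{proof}
The last assertion follows from Theorem \ref{teo:powers} and Lemma \ref{lem:nnormal}. The sets $\{\lambda\}$ have only finitely many types. So the first assertion, for the varieties $X_\lambda$, follows from Proposition \ref{prop:type} and Lemma \ref{lem:nnormal}.

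Let $X_\Pi$ be normal and simple, and let $\lambda$ be the maximal element of $\Pi$. We claim that there are only finitely many possibilities for $\Omega(\Pi)$. This is the semigroup of weights of the $B\times B^-$-eigenfunctions on the affine open set $\{\phi_\lambda\neq0\}$ of $X_\Pi$, where $B$ and $B^-$ are the standard opposite Borel subgroups. By normality it is saturated in the group $\Gamma$ that it generates. It contains $\Omega(\lambda)$. Conversely, let $\mu\in A_n(\Pi)$ with $n\geqslant1$. Lemma \ref{lem:dilation}, applied to $2r\mu$, shows that $2rd(\mu-n\lambda)\in\Omega(\lambda)$. Thus
\[
 \Omega(\Pi)=\Gamma\cap\mathbb Q_{\geqslant0}\Omega(\lambda),\qquad
 \Z\Omega(\lambda)\subset\Gamma\subset\Lambda\cap\mathbb Q\Omega(\lambda).
\]
Since $\Omega(\lambda)$ depends only on $\Supp(\lambda)$, the claim follows.

Fix a finite generating set for each of these finitely many semigroups. Let $\xi$ be one of the chosen generators of $\Omega(\Pi)$. There is an inclusion
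\[
 V(k\lambda+\xi)\subset V(\lambda+e_1)\otimes\dots\otimes V(\lambda+e_k),\qquad e_i\in\Pi-\lambda .
\]
All the vectors $-e_i$ and $e_i-\xi$ are nonnegative rational combinations of simple roots. So the $e_i$ lie in a finite subset of $\Lambda$ depending only on $\xi$.

Let $\Pi'\subset\Pi$ consist of $\lambda$ and of the weights $\lambda+e_i$ obtained from all the chosen generators. Then $\Omega(\Pi')=\Omega(\Pi)$, and the type of $\Pi'$ belongs to a finite set depending only on $G$. Since $A_n(\Pi')\subset A_n(\Pi)$, the theorem follows from Proposition \ref{prop:type}, applied to $\Pi'$, and from Lemma \ref{lem:nnormal}.
\end{proof}

\begin{cor}\label{cor:equations}
The ideal of a normal simple $X_\Pi$ has Castelnuovo--Mumford regularity at most $\max\{n_0(G),\dim G\}+1$. In particular it is generated in degrees not exceeding this number. If $G$ is simple and simply laced, the ideal of every $X_\lambda$ has regularity at most $\dim G+1$.
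\end{cor}

\begin{proof}
Let $\mathcal I$ be the ideal sheaf of $X=X_\Pi$, and let $m$ be the stated bound. By Theorem \ref{teo:uniform} we have $H^1(\mathcal I(m-1))=0$. A globally generated line bundle on a normal projective group compactification has no higher cohomology \cite[\S6.2]{BK}. For $2\leqslant i\leqslant\dim X+1$ we have $m-i\geqslant0$, so
\[
 H^i(\mathcal I(m-i))=H^{i-1}(X,\cO(m-i))=0 .
\]
For larger $i$ the same group vanishes for reasons of dimension. Hence $\mathcal I$ is $m$-regular. In the simply laced case $X_\lambda$ is normal by \cite{BGMR} and $2r\leqslant\dim G$, so the argument applies with $m=\dim G+1$.
\end{proof}

\begin{thebibliography}{BDGM}

\bibitem[BDGM]{BDGM} M.~Beck, J.~Delgado, J.~Gubeladze and M.~Micha{\l}ek, \emph{Very ample and Koszul segmental fibrations}, J. Algebraic Combin. \textbf{42} (2015).

\bibitem[BGMR]{BGMR} P.~Bravi, J.~Gandini, A.~Maffei and A.~Ruzzi, \emph{Normality and non-normality of group compactifications in simple projective spaces}, Ann. Inst. Fourier \textbf{61} (2011), 2435--2461.

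\bibitem[BK]{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Progr. Math. 231, Birkh\"auser, 2005.

\bibitem[CKM]{CKM} R.~Chiriv\`i, S.~Kumar and A.~Maffei, \emph{Components of $V(\rho)\otimes V(\rho)$}, Transform. Groups \textbf{22} (2017).

\bibitem[DC]{DC} C.~De~Concini, \emph{Normality and non normality of certain semigroups and orbit closures}, in: Algebraic transformation groups and algebraic varieties, Encyclopaedia Math. Sci. 132, Springer, 2004.

\bibitem[Do]{Do} M.~G.~Dobbins, \emph{A point in a $nd$-polytope is the barycenter of $n$ points in its $d$-faces}, Invent. Math. \textbf{199} (2015), 287--292.

\bibitem[DL]{DL} C.~Dong and J.~Lepowsky, \emph{Generalized vertex algebras and relative vertex operators}, Progr. Math. 112, Birkh\"auser, 1993.

\bibitem[FK]{FK} I.~B.~Frenkel and V.~G.~Kac, \emph{Basic representations of affine Lie algebras and dual resonance models}, Invent. Math. \textbf{62} (1980), 23--66.

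\bibitem[Fu]{Fu} W.~Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. \textbf{37} (2000), 209--249.

\bibitem[Ga]{Ga} J.~Gandini, \emph{Simple linear compactifications of odd orthogonal groups}, arXiv:1103.2085.

\bibitem[GR]{GR} J.~Gandini and A.~Ruzzi, \emph{Normality and smoothness of simple linear group compactifications}, arXiv:1203.1465.

\bibitem[Ka]{Ka} S.~S.~Kannan, \emph{Projective normality of the wonderful compactification of semisimple adjoint groups}, Math. Z. \textbf{239} (2002).

\bibitem[KM]{KM} M.~Kapovich and J.~J.~Millson, \emph{Structure of the tensor product semigroup}, Asian J. Math. \textbf{10} (2006).

\bibitem[KT]{KT} A.~Knutson and T.~Tao, \emph{The honeycomb model of $\mathrm{GL}_n(\mathbb C)$ tensor products I: proof of the saturation conjecture}, J. Amer. Math. Soc. \textbf{12} (1999), 1055--1090.

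\bibitem[Ku1]{Ku1} S.~Kumar, \emph{Proof of the Parthasarathy--Ranga Rao--Varadarajan conjecture}, Invent. Math. \textbf{93} (1988), 117--130.

\bibitem[Ku2]{Ku2} S.~Kumar, \emph{Proof of Wahl's conjecture on surjectivity of the Gaussian map for flag varieties}, Amer. J. Math. \textbf{114} (1992).

\bibitem[Ma]{Ma} O.~Mathieu, \emph{Construction d'un groupe de Kac--Moody et applications}, Compositio Math. \textbf{69} (1989), 37--60.

\bibitem[MPR]{MPR} P.-L.~Montagard, B.~Pasquier and N.~Ressayre, \emph{Two generalizations of the PRV conjecture}, Compositio Math. \textbf{147} (2011).

\bibitem[OAI]{OAI} OpenAI, \emph{Tensor saturation for even spin groups}, preprint, September 2026, \url{github.com/openai/math}.

\bibitem[Ti]{Ti} D.~A.~Timashev, \emph{Equivariant compactifications of reductive groups}, Sb. Math. \textbf{194} (2003).

\end{thebibliography}

\end{document}
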